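# Rigidity and non-rigidity for operator algebras of positive cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakariadis, Katsoulis and Li proved that higher rank numerical semigroups are distinguished from one another by their nonselfadjoint operator algebras. We prove that every submonoid of $[0,\infty)^J$, for any set $J$, is determined by its operator algebra among all positive cones, and we describe all the isomorphisms. We also show that rigidity fails in general: for each $d\ge3$ there are non-isomorphic positive cones of $\mathbb Z^d$ with completely isometrically isomorphic operator algebras.

## 1. Results

A *positive cone* of an abelian group $G$ is a submonoid $S$ with $S-S=G$ and $S\cap(-S)=\{0\}$. Let $\mathcal A(S)$ be the norm-closed algebra generated by the shifts $e_t\mapsto e_{s+t}$ on $\ell^2(S)$. The *seminormalization* of $S$ is
$$S_{\rm sn}=\{g\in G: ng\in S\text{ for all large }n\},$$
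and $S$ is *seminormal* if $S=S_{\rm sn}$.

### Previous work

Kakariadis, Katsoulis and Li [KKL] considered cones $S,T$ with $S_{\rm sn}\cong\mathbb Z_+^{d_1}$ and $T_{\rm sn}\cong\mathbb Z_+^{d_2}$. They proved that $S\cong T$ is equivalent both to algebraic and to completely isometric isomorphism of $\mathcal A(S)$ and $\mathcal A(T)$. Their proof requires the character space to be a polydisc. To my knowledge, their theorem has not since been extended.

Earlier, Arens [A] studied automorphisms of these algebras for archimedean ordered groups. There are also analogous rigidity theorems of Sunada [S] for bounded Reinhardt domains containing the origin, and of Gubeladze [G] for the monoid rings of finitely generated cancellative torsion-free commutative monoids.

### New results

Let $S^*$ be the set of homomorphisms $G\to\mathbb R$ that are nonnegative on $S$, and put
$$I_S=\bigcap_{\lambda\in S^*}\ker\lambda .$$
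Call $S$ *separated* if $I_S=0$, or equivalently if $S$ embeds in some $[0,\infty)^J$. Separated cones include:

- all higher rank numerical semigroups, and indeed all submonoids of free commutative monoids of any rank;
- all submonoids of $[0,\infty)$;
- all positive cones of $\mathbb Z^d$ whose closed convex conical hull contains no rational line, in particular all finitely generated ones.

**Theorem A.** *Let $S\subset G$ and $T\subset H$ be positive cones, with $G$ torsion-free. Let $\rho:\mathcal A(S)\to\mathcal A(T)$ be an algebra isomorphism. Then $\rho$ is completely isometric, and there is a group isomorphism $\sigma:G\to H$ with*
$$\sigma(S_{\rm sn})=T_{\rm sn},\qquad \sigma(I_S)=I_T,\qquad \sigma(S+I_S)=T+I_T .$$
*In particular, $\sigma(S)=T$ if $S$ is separated, or if both cones are seminormal. If $S$ is separated, then $\rho$ is a composition of a rotation, a Möbius automorphism (§2.3), and the isomorphism induced by $\sigma$.*

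With torsion, rigidity fails for a simple reason: for a finite abelian group $A$, the algebra of $\{0\}\cup(A\times\{1,2,\dots\})$ depends only on $|A|$. Our second result shows that it also fails in lattices.

**Theorem B.** *For every $d\ge3$ there are non-isomorphic positive cones $S,T$ of $\mathbb Z^d$ such that $\mathcal A(S)$ and $\mathcal A(T)$ are completely isometrically isomorphic.*

For $E\subset G$, let $C_E\subset C(\widehat G)$ be the closed span of the characters $\chi_e$, $e\in E$. Equivalently, $C_E$ consists of the continuous functions $f$ whose Fourier support $\operatorname{spec}f$ lies in $E$. We deduce Theorem B from the following statement.

**Theorem C.** *There are sets $E,F\subset\mathbb Z^2$ and a homeomorphism $p$ of $\mathbb T^2$ such that $\{f\circ p:f\in C_E\}=C_F$, although there is no bi-Lipschitz bijection from $E$ onto $F$.*

In $\mathbb Z^2$, Theorem A gives rigidity for every positive cone whose closed convex conical hull is not a rational half-plane. I do not settle that remaining case.

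Throughout we use [KKL, Proposition 2.1]: sending the shift by $s$ to $\chi_s$ identifies $\mathcal A(S)$ completely isometrically with $C_S$. A *rotation* is an automorphism induced by a translation of $\widehat G$.

## 2. Proof of Theorem A

### 2.1. The group and the seminormalization

The norm of $C_S$ is the spectral radius, so $\rho$ is isometric. The Shilov boundary of $C_S$ is a nonempty translation-invariant subset of $\widehat G$, so it is all of $\widehat G$. The same holds for $T$. Thus $\rho f=f\circ\phi$ for a homeomorphism $\phi:\widehat H\to\widehat G$. Hence $\rho$ extends to a $*$-isomorphism $C(\widehat G)\to C(\widehat H)$ and is completely isometric. Also, $\widehat H$ is connected, because $\widehat G$ is.

The Bohr–van Kampen theorem [vK] says that a nowhere vanishing continuous function on a compact connected abelian group has the form $\chi e^v$, with $v$ continuous and $\chi$ a uniquely determined character. Therefore $\rho$ induces an isomorphism $\sigma:G\to H$ between the groups of invertibles modulo exponentials. Identify $H$ with $G$ through $\sigma$ and put $K=\widehat G$. Then
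$$\theta_g:=\rho(\chi_g)=\chi_g e^{iu_g},\qquad u_g\in C(K,\mathbb R).$$
For a homomorphism $\lambda:G\to\mathbb R$ and $r\in\mathbb R$, we regard $e^{ir\lambda}$ as an element of $K$.

**Lemma 1.** *Let $\theta=\chi_ge^{iu}$ with $u\in C(K,\mathbb R)$, and let $M$ be the monoid generated by $\operatorname{spec}\theta$. Then $ng\in M$ for all large $n$.*

*Proof.* Fix $t\in\operatorname{spec}\theta$. Choose $0<\varepsilon<1$ and a trigonometric polynomial $f$, with spectrum $D\subset\operatorname{spec}\theta$, such that $\|f-\theta\|<\varepsilon$ and $|\hat f(t)|^2>4\varepsilon$. Then $f=\chi_ge^v$ for some continuous $v$.

Suppose that $-t$ is not in the rational cone generated by $D\cup\{-g\}$. Farkas' lemma and scaling give a homomorphism $\lambda:G\to\mathbb Q$ with $\lambda(D)\subset\mathbb Z_+$ and $\lambda(g)\le0<\lambda(t)$. For $x\in K$ consider the polynomial
$$f_x(\zeta)=\sum_{k\in D}\hat f(k)\chi_k(x)\zeta^{\lambda(k)}.$$
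The function $f_x(e^{ir})=f(xe^{ir\lambda})$ has a continuous argument $r\lambda(g)+O(1)$. So its winding number is $\lambda(g)\le0$, and $f_x$ has no zeros in the closed disc. By the minimum principle, $|f_x(0)|\ge1-\varepsilon$. Parseval's identity gives the contradiction
$$|\hat f(t)|^2\le\|f\|_2^2-\int_K|f_x(0)|^2\,dx\le(1+\varepsilon)^2-(1-\varepsilon)^2=4\varepsilon .$$

Thus $ng-kt\in M$ for some $n\ge0$ and $k\ge1$, and hence $ng-t\in M$. By addition, such an $n$ exists for every $t\in M$.

Since $\theta$ factors through the dual of $M-M$, the Bohr–van Kampen theorem gives $g=t'-t$ with $t,t'\in M$. Choose $n$ with $ng-t\in M$. Then $ng$ and $(n+1)g$ belong to $M$, and so do all large multiples of $g$. ∎

Applied to $\rho$ and $\rho^{-1}$, the lemma gives $S\subset T_{\rm sn}$ and $T\subset S_{\rm sn}$. Seminormalization is idempotent, so $S_{\rm sn}=T_{\rm sn}$. Consequently $S^*=T^*$ and $I_S=I_T=:I$.

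### 2.2. Differentiation and reduction to $I=0$

Fix $\lambda\in S^*$. For $\operatorname{Im}\zeta\ge0$, the rule $R_\zeta\chi_t=e^{i\zeta\lambda(t)}\chi_t$ defines a contraction of $C_T$, by the maximum principle for bounded functions on a half-plane. For $f\in C_T$, the map $\zeta\mapsto R_\zeta f$ is continuous, and holomorphic in the open half-plane.

For $s\in S$ and real $r$, the function $R_r\theta_s$ is unimodular. The reflection $\zeta\mapsto1/\overline{R_{\bar\zeta}\theta_s}$ therefore extends $R_\zeta\theta_s$ to a holomorphic $C(K)$-valued function near $0$. Write
$$\partial f(x)=\frac{d}{dr}f(xe^{ir\lambda})\Big|_{r=0}.$$
We have shown that $\partial\theta_s$ exists in norm and lies in $C_T$. Since $G=S-S$, the real continuous functions
$$v_g=\frac{\partial\theta_g}{i\theta_g}=\lambda(g)+\partial u_g$$
exist for all $g\in G$, and they are additive in $g$.

As $y\downarrow0$ we have $R_{iy}\theta_s=\theta_s(1-yv_s+o(y))$. Contractivity gives $v_s\ge0$. So for each $x$ the homomorphism $g\mapsto v_g(x)$ lies in $S^*$ and vanishes on $I$.

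Thus, for $g\in I$, we have $\partial\theta_g=0$ for every $\lambda\in S^*$. This means $\theta_g\in C_I$. By symmetry $\rho(C_I)=C_I$, so $\phi$ permutes the cosets of $I^\perp$.

After a translation we may assume $\phi(I^\perp)=I^\perp$. Restriction to $I^\perp$ gives an isomorphism between the algebras of the separated cones $(S+I)/I$ and $(T+I)/I$, and this isomorphism induces the identity on $G/I$. It remains to prove that $S=T$, and to describe $\rho$, when $I=0$. We assume $I=0$ for the rest of §2.

### 2.3. Roots and Möbius automorphisms

We will decompose a vector field into torus weights, as is done for Reinhardt domains [S] and in Demazure's theory of toric varieties.

Call $a\in G$ a *root* of $S$ if there is a homomorphism $n_a:G\to\mathbb Z$, nonnegative on $S$, such that $n_a(a)=1$ and
$$s\in S,\quad n_a(s)>0\quad\Longrightarrow\quad s\pm a\in S .$$

**Lemma 2.** *A root $a$ determines $n_a$, and $n_a(b)=0$ for distinct roots $a,b$.*

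*Proof.* Put $C=\{g:\mu(g)\ge0\text{ for all }\mu\in S^*\}$, so that $C\cap(-C)=\{0\}$. Let $a,b$ be roots with associated homomorphisms $n,n'$. If $s\in S$ and $n(s)>0$, then $s+ka\in S$ for all $k\ge -n(s)$. Hence $a\in C$. Moreover, the projection $\pi(g)=g-n(g)a$ maps $S$ into $S$, and therefore $C$ into $C$. The same holds for $b$ and $\pi'(g)=g-n'(g)b$.

If $a=b$, then $n'-n=n'\circ\pi$ is nonnegative on $S$. By symmetry $n=n'$.

In general, $\pi'(a)$ and $\pi'\pi(b)=-n(b)\pi'(a)$ both lie in $C$, and $n(b)\ge0$. If $n(b)>0$, it follows that $\pi'(a)=0$. Then $a=n'(a)b$ and $1=n'(a)n(b)$, so $a=b$. ∎

For $|\alpha|<1=|z|$ write
$$\frac{z-\alpha}{1-\bar\alpha z}=ze^{i\beta_\alpha(z)},\qquad \beta_\alpha(z)=-2\arg(1-\bar\alpha z).$$
The function $\beta_\alpha$ has mean zero, and $\max\beta_\alpha=\|\beta_\alpha\|_\infty=2\arcsin|\alpha|$.

Let $\alpha=(\alpha_a)$ be a family in the open disc, indexed by the roots, with $\sum_an_a(s)|\alpha_a|<\infty$ for every $s\in S$. The formula
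$$M_\alpha\chi_g=\chi_g\exp\Big(i\sum_an_a(g)\beta_{\alpha_a}(\chi_a)\Big)$$
is multiplicative in $g$, so it defines composition with a continuous self-map of $K$. By Lemma 2, its inverse is $M_{-\alpha}$.

Let $s\in S$. Truncating the sum in $M_\alpha\chi_s$ gives a function whose frequencies have the form $s+\sum k_aa$, where $n_a(s)>0$ and $k_a\ge-n_a(s)$. These frequencies lie in $S$ by Lemma 2. The truncations converge uniformly, so $M_\alpha\chi_s\in C_S$. Thus $M_\alpha$ is an automorphism of $C_S$. We call it a *Möbius automorphism*.

The roots are linearly independent by Lemma 2, so the $\chi_a$ are independent random variables on $K$. Conditioning on finitely many of them gives the following fact.

$(*)$ *If a bounded function equals $\sum_af_a(\chi_a)$ in $L^2$, where the $f_a$ are real, continuous and of mean zero, then $\sum_a\max f_a<\infty$.*

### 2.4. Identification of $\rho$

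Fix $\lambda\in S^*$. Put $w_g=\rho^{-1}(v_g)$ and $c_a(g)=\hat w_g(a)$ for $a,g\in G$. Each $c_a$ is additive. For $s\in S$, the function $w_s$ is real, and $\chi_sw_s=\rho^{-1}(-i\partial\theta_s)\in C_S$. Hence
$$s\in S,\quad c_a(s)\ne0\quad\Longrightarrow\quad s\pm a\in S.\tag{1}$$

Suppose that $a\ne0$ and $c_a\not\equiv0$. Replacing $a$ by $-a$ if necessary, there is $\mu\in S^*$ with $\mu(a)>0$. For $s\in S$, the sequence $s,s-a,s-2a,\dots$ must then leave $S$. By (1), $c_a(s-ka)=0$ for some $k\ge0$. So $c_a(S)\subset\mathbb Z_+c_a(a)$. It follows that $c_a(a)\ne0$ and that $a$ is a root with $n_a=c_a/c_a(a)$.

Put $\gamma_a=c_a(a)$. The Fourier series of $w_g$ is therefore $c_0(g)+\sum_a2n_a(g)\operatorname{Re}(\gamma_a\chi_a)$, summed over the roots. It converges uniformly by $(*)$. Applying $\rho$ gives
$$v_g=c_0(g)+\sum_a2n_a(g)\operatorname{Re}(\gamma_a\theta_a).\tag{2}$$
For a root $a$, Lemma 2 turns this into
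$$\partial\theta_a=i\big(\gamma_a\theta_a^2+c_0(a)\theta_a+\bar\gamma_a\big),\qquad c_0(a)\in\mathbb R .$$
This is the differential equation of a one-parameter group of disc automorphisms. So for $y=e^{ir\lambda}$ there is $m_y\in\operatorname{Aut}(\mathbb D)$ with
$$\theta_a(xy)=m_y(\theta_a(x))\qquad(x\in K).\tag{3}$$

Since $I=0$, these elements $y$ generate a dense subgroup of $K$ as $\lambda$ and $r$ vary. The function $\theta_a$ has no continuous logarithm, so it maps onto the circle. Also, $\operatorname{Aut}(\mathbb D)$ is closed under uniform convergence on the circle. Therefore (3) holds for all $y\in K$, and $y\mapsto m_y$ is a continuous homomorphism.

The image of this homomorphism is compact, so it is conjugate to a group of rotations. Hence $m\circ\theta_a$ is a scalar multiple of a character for some $m\in\operatorname{Aut}(\mathbb D)$. That character is $\chi_a$, because $m(z)/z$ has a continuous logarithm on the circle. Consequently
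$$u_a=\text{const}+\beta_{\alpha_a}(\chi_a)\quad\text{for some }|\alpha_a|<1 .$$

For $h\ne0$, equation (2) gives $\hat v_g(h)=\sum_an_a(g)\hat v_a(h)$. We also have $\hat v_g(h)=i\lambda(h)\hat u_g(h)$. Choosing $\lambda$ with $\lambda(h)\ne0$, we obtain $\hat u_g(h)=\sum_an_a(g)\hat u_a(h)$. Thus
$$u_g=\text{const}+\sum_an_a(g)\beta_{\alpha_a}(\chi_a)\quad\text{in }L^2 .$$
By $(*)$, $\sum_an_a(s)|\alpha_a|<\infty$ for $s\in S$. So $\rho\chi_g=c(g)M_\alpha\chi_g$ with unimodular constants $c(g)$, which are multiplicative in $g$.

Hence $\rho$ is a rotation followed by $M_\alpha$. In particular $C_T=\rho(C_S)=C_S$, and $S=T$. This proves Theorem A. ∎

## 3. Tools for the counterexample

From now on $\mathbb T=\mathbb R/\mathbb Z$ and $K=\mathbb T^2$. Tori carry the maximum metric $|x-x'|$, with open balls $B(x,r)$. The uniform distance between maps is $\|p-q\|$. Vectors carry the maximum norm unless stated otherwise. The spectrum of a vector-valued function is the union of the spectra of its coordinates.

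A *frequency set* on a torus $Z$ is a finite symmetric set $D\subset\widehat Z$ containing $0$. Put
$$m_D(z)=(\chi_k(z))_{k\in D},\qquad \operatorname{co}_D(V)=\operatorname{conv}m_D(V),$$
$$L_D=\{w\in\mathbb C^D:w_0=0,\ w_{-k}=\bar w_k\}.$$

### 3.1. Smoothing and folding

**Lemma 3.** *Given $D$ and $r>0$, there are a diagonal matrix $\Gamma$ and $\delta>0$ such that*
$$\Gamma(m_D(z)+w)\in\operatorname{co}_D(Y\cap B(z,r))$$
*whenever $z\in Z$, $w\in L_D$, $|w|\le\delta$, and $Y\subset Z$ is $\delta$-dense.*

*Proof.* Let $\Gamma_{kk}$ be the average of $\chi_k$ over $B(0,r/2)$. Then $\Gamma m_D(z)$ is the average of $m_D$ over $B(z,r/2)$. The zeroth coordinate is always $1$, so we suppress it and work in $L_D$.

Let $\ell$ be a real-linear functional of norm one on $L_D$. Then $\ell\circ m_D$ is a nonconstant trigonometric polynomial. By compactness, its supremum over $B(z,r/2)$ exceeds its average there by at least some $c>0$, independent of $z$ and $\ell$. So for small $\delta$, its supremum over $Y\cap B(z,r)$ exceeds $\ell(\Gamma(m_D(z)+w))$ for every such $\ell$. The separation theorem finishes the proof. ∎

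Let $F$ be a frequency set on $K$. A *$(D,F)$-kernel* is a family $(\mu_y)_{y\in K}$ of probability measures on $Z$ such that
$$y\longmapsto\int\chi_k\,d\mu_y\quad\text{belongs to }C_F\text{ for every }k\in D.$$
No other regularity in $y$ is required.

The next lemma replaces auxiliary variables by high frequencies. For $Z=K\times\mathbb T^n$, define
$$j_N(x)=(x,Nx_1,\dots,N^nx_1),\qquad j_N^*(e,k)=e+\Big(\sum_ik_iN^i,\,0\Big).$$
Thus $\chi_{(e,k)}\circ j_N=\chi_{j_N^*(e,k)}$. Note that $j_N^*(e,0)=e$, while $|j_N^*(e,k)|\to\infty$ as $N\to\infty$ if $k\ne0$.

**Lemma 4.** *Let $(\mu_y)$ be a $(D,F)$-kernel on $K\times\mathbb T^n$, and let $r>0$. For all large $N$ there is a $(j_N^*D,F)$-kernel $(\mu'_y)$ on $K$, supported in one finite set, such that every point of $j_N(\operatorname{supp}\mu_y')$ is within distance $r$ of $\operatorname{supp}\mu_y$.*

*Proof.* Take $\Gamma,\delta$ from Lemma 3. Each nontrivial character of $Z$ is nontrivial on $j_N(K)$ for all large $N$. So the Haar measures of these subgroups converge weakly to that of $Z$. For large $N$ we can therefore choose a finite $Y\subset K$ such that $j_N(Y)$ is $\delta$-dense.

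The vector $\int m_D\,d\mu_y$ lies in $\operatorname{co}_D(\operatorname{supp}\mu_y)$. By Lemma 3 there is a probability measure $\mu_y'$ on $Y$, with the required support property, such that
$$\int m_D\circ j_N\,d\mu'_y=\Gamma\int m_D\,d\mu_y .$$
Each coordinate on the right belongs to $C_F$ as a function of $y$. ∎

### 3.2. Encoding a convex set

The next lemma is the main device. Its proof uses random variables that have bounded independence but whose empirical distribution is always close to uniform. For this phenomenon in the Boolean setting, see [BHLV].

**Lemma 5.** *Give $\mathbb C^n$ any norm. Let $\mathcal B\subset\mathbb C^n$ be compact and convex with $0\in\mathcal B$, and let $\eta>0$. There are a torus $\Omega$, a trigonometric polynomial $g=(g_j):\Omega\to\mathbb C^n$ of mean zero, and probability measures $\lambda_b$ on $\Omega$, for $b\in\mathcal B$, such that:*

1. *$\operatorname{dist}(g(\omega),\mathcal B)<\eta$ for every $\omega$;*
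2. *$\|g-b\|<\eta$ on $\operatorname{supp}\lambda_b$;*
3. *if $k\in\operatorname{spec}g_j$, then $\int\chi_k\,d\lambda_b=c_{j,k}b_j$, where $c_{j,k}$ is independent of $b$.*

*Proof.* **Step 1: describing $\mathcal B$ by moments.** Let $X$ be the torus of pairs $(u,v)\in\mathbb C^n\times\mathbb C^n$ with unimodular coordinates, with Haar measure $du\,dv$. Call a character of $X$ *neutral* if it is not one of $u_j,v_j,\bar u_j,\bar v_j$. In particular, $1$ is neutral. Put
$$\langle b,\xi\rangle=\operatorname{Re}\sum_j b_j\bar\xi_j,\qquad h_{\mathcal B}(\xi)=\max_{b\in\mathcal B}\langle b,\xi\rangle .$$

The convex hull of $X$ is a neighbourhood of $0$. So there is a nonzero, finitely supported, positive measure $\tau$ such that every $u_j$ and $v_j$ has integral zero against $h_{\mathcal B}(u+v)\,du\,dv+\tau$. Let $A>0$ be the total mass of this sum. For $b\in\mathcal B$ define the probability measure
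$$\nu_b=A^{-1}\Big(\big[h_{\mathcal B}(u+v)-\langle b,u+v\rangle\big]\,du\,dv+\tau\Big).$$
Its neutral moments do not depend on $b$. If we put $\ell(\nu)=\big(-2A\int u_j\,d\nu\big)_j$, then $\ell(\nu_b)=b$.

Conversely, let $\nu$ be a probability measure with the same neutral moments as $\nu_0$. Then
$$A\nu=\big[h_{\mathcal B}(u+v)-\langle b',u\rangle-\langle b'',v\rangle\big]\,du\,dv+\tau$$
for $b'=\ell(\nu)$ and some $b''$. Since $\tau$ is singular, the bracket is nonnegative almost everywhere, and hence everywhere by continuity. Taking $v=-u$ gives $b'=b''$. The sums $u+v$ fill a neighbourhood of $0$, so $\langle b',\xi\rangle\le h_{\mathcal B}(\xi)$ for all $\xi$. Thus $\ell(\nu)\in\mathcal B$.

**Step 2: the polynomial.** The set $\mathcal N$ of probability measures with $\operatorname{dist}(\ell(\nu),\mathcal B)\ge\eta/2$ is weak-$*$ compact. By Step 1, there are finitely many neutral characters $\chi$ and a constant $c>0$ such that
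$$\Delta(\nu)=c\sum_\chi\Big|\int\chi\,d\nu-\int\chi\,d\nu_0\Big|^2$$
is positive on $\mathcal N$ and at most $1$ on all probability measures.

Put $\Psi(\nu)=(1-\Delta(\nu))^l\ell(\nu)$ for a large integer $l$. Then
$$\Psi(\nu_b)=b,\qquad\operatorname{dist}(\Psi(\nu),\mathcal B)\le\eta/2\quad\text{for every probability measure }\nu .$$
Indeed, $\Psi$ is uniformly small on $\mathcal N$. Outside $\mathcal N$ the estimate follows because $\mathcal B$ is convex and contains $0$.

Let $r=2l+1$. Expanding the product gives $\Psi(\nu)=\int\psi\,d\nu^{\otimes r}$, where each $\psi_j$ is a linear combination of characters
$$u_j(\omega_1)\chi^{(2)}(\omega_2)\cdots\chi^{(r)}(\omega_r),\qquad \chi^{(2)},\dots,\chi^{(r)}\text{ neutral}.\tag{4}$$
Let $\Omega=X^N$. Let $g(\omega)$ be the average of $\psi(\omega_{i_1},\dots,\omega_{i_r})$ over all $r$-tuples of distinct indices. Then $g$ has mean zero, and uniformly in $\omega$,
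$$g(\omega)=\Psi\Big(\frac1N\sum_i\delta_{\omega_i}\Big)+O(1/N).\tag{5}$$
This proves assertion 1 for large $N$.

**Step 3: the measures.** By Carathéodory's theorem, there is a probability measure $\nu_b'$ with at most $M$ atoms that agrees with $\nu_b$ on the finitely many factors occurring in (4). Here $M$ is independent of $b$ and $N$. Write $\nu_b'$ as the image of Lebesgue measure under a step function $\xi_b:\mathbb T\to X$ with at most $M$ intervals of constancy.

Choose $t=(t_0,\dots,t_{r-1})$ uniformly in $\mathbb T^r$, and put
$$U_i=\sqrt2\,i^r+\sum_{k<r}t_ki^k\pmod 1,\qquad1\le i\le N .$$
Any $r$ of these variables are independent and uniform, because the corresponding integer Vandermonde matrix is nonsingular.

By Weyl's theorem, the discrepancy of $U_1,\dots,U_N$ tends to zero. This convergence is uniform in $t$, since Weyl differencing bounds the relevant exponential sums in terms of the leading coefficient alone.

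Let $\lambda_b$ be the law of $(\xi_b(U_i))_{i\le N}$. On its finite support, the empirical measures tend to $\nu_b'$ in total variation, uniformly in $b$. So (5) gives assertion 2 for large $N$.

Finally, a character in $\operatorname{spec}g_j$ has the form (4) in $r$ distinct coordinates. By independence, its integral against $\lambda_b$ is
$$-\frac{b_j}{2A}\prod_{i=2}^r\int\chi^{(i)}\,d\nu_0 .$$
This is assertion 3. ∎

### 3.3. Realizing averages by a homeomorphism

**Lemma 6.** *Let $\Phi,J:K\to\mathbb C^n$ be continuous, let $Y\subset K$ be finite, and let $s,\eta>0$. Suppose that*
$$\operatorname{dist}\big(J(x),\operatorname{conv}\Phi(B(x,s))\big)<\eta\quad(x\in K),$$
$$\operatorname{dist}\big(J(x),\Phi(B(x,s))\big)<\eta\quad(x\in Y).$$
*Then there are $0<r<s$ and a homeomorphism $h$ of $K$, with $\|h-\mathrm{id}\|\le3s$, such that*
$$\Big|\frac1{2r}\int_{-r}^r\Phi(h(x_1,x_2+t))\,dt-J(x)\Big|<2\eta\quad(x\in K),$$
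$$|\Phi(h(x_1,x_2+t))-J(x)|<2\eta\quad(x\in Y,\ |t|\le r).$$

*Proof.* At each $x$, choose a convex combination as in the hypothesis, using a single term if $x\in Y$. It remains valid on a neighbourhood of $x$, which we take disjoint from $Y\setminus\{x\}$. A partition of unity then gives finitely many points $z_i$ and continuous functions $\pi_i\ge0$, with sum $1$, such that:

- $|x-z_i|<s$ whenever $\pi_i(x)>0$;
- $\tilde J=\sum_i\pi_i\Phi(z_i)$ satisfies $|\tilde J-J|<\eta$;
- near each point of $Y$, one $\pi_i$ is identically $1$.

Choose $r<\min(s/4,1/8)$ so small that $\tilde J$ varies by less than $\eta/2$ over distance $r$. Require also that the closed Euclidean discs of radius $r$ about the points of $Y$ are disjoint, and that on each disc one $\pi_i$ is identically $1$. Label the disc by that $i$.

For large $M$, cut $K$ into $M$ horizontal rows, and cut each row into squares of side $1/M$. Shift the rows so that no vertical circle contains vertical edges from two different rows. Cut each square, with centre $c$, into horizontal layers of heights $\pi_i(c)/M$, labelled by $i$, omitting layers of height zero.

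Shrink each layer slightly to a closed rectangle in its interior. Because the rows are shifted, we can arrange that each vertical circle loses length only $O(1/M)$. Discard the rectangles that meet a disc. Call the remaining rectangles and the discs *cells*. They are disjoint compact convex sets.

On any vertical segment of length $2r$, the length covered by cells labelled $i$ equals the integral of $\pi_i$ over the segment, up to an error that tends to zero uniformly as $M\to\infty$. Inside the discs this is exact. Outside them it is a Riemann sum estimate. There the discarded rectangles affect only collars of width $2/M$ around the discs, and these collars meet each vertical circle in length $O(M^{-1/2})$.

Fix a sufficiently large $M$. Both conclusions follow if $h$ sends every cell labelled $i$ into a sufficiently small neighbourhood of $z_i$.

To construct $h$, choose interior points $c_\alpha$ of the cells with distinct second coordinates. Choose targets $c'_\alpha$ in the prescribed neighbourhoods, with distinct first coordinates and with $|c_\alpha-c_\alpha'|<2s$. A shear $(x_1+a(x_2),x_2)$, followed by a shear $(x_1,x_2+b(x_1))$, sends every $c_\alpha$ to $c'_\alpha$. Here $a,b$ are continuous real interpolating functions bounded by $2s$, so the composition moves points by at most $2s$.

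Precompose with radial homeomorphisms that contract each cell sufficiently close to $c_\alpha$. These can be supported in disjoint convex neighbourhoods of the cells, of diameter less than $s$. The result is the required $h$. ∎

## 4. Proofs of Theorems B and C

We use a back-and-forth argument in the style of Elliott's approximate intertwining.

Let $E,F\subset\mathbb Z^2$ be frequency sets containing the standard basis, and let $p$ be a homeomorphism of $K$. Call $(E,F,p)$ an *$\varepsilon$-system* if there are trigonometric polynomials $P:K\to\mathbb C^E$ and $Q:K\to\mathbb C^F$ such that, for all $x,y\in K$,
$$\operatorname{spec}P\subset F,\qquad P(y)\in\operatorname{co}_E\big(B(p(y),\varepsilon)\big),$$
$$\operatorname{spec}Q\subset E,\qquad Q(x)\in\operatorname{co}_F\big(p^{-1}B(x,\varepsilon)\big).$$

**Proposition 7.** *Given an $\varepsilon$-system $(E,F,p)$ and $\varepsilon',R>0$, there is an $\varepsilon'$-system $(F,E',q)$ such that $E'\supsetneq E$, every element of $E'\setminus E$ has norm greater than $R$, and $\|p\circ q-\mathrm{id}\|\le8\varepsilon$.*

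*Proof.* Write $m=m_F$, $\Phi=m\circ p^{-1}$ and $W_x=\operatorname{conv}\Phi(B(x,2\varepsilon))$. Thus $Q(x)\in W_x$.

Take $\Gamma,\delta$ from Lemma 3 for $F$ and the radius $\varepsilon'$. Since $m$ is an embedding, we can choose $0<\eta<\delta/5$ such that
$$|m(y)-m(y')|<7\eta\quad\Longrightarrow\quad|y-y'|<\varepsilon'.\tag{6}$$

**Step 1: adding auxiliary variables.** Choose a trigonometric polynomial $\kappa$ with $0\le\kappa\le1=\kappa(0)$ and $\kappa\le\eta/2$ outside $B(0,\varepsilon)$. Let $V$ be the finite-dimensional space of $\mathbb C^F$-valued trigonometric polynomials with spectrum in $E+\operatorname{spec}\kappa$. Give $V$ the supremum norm, and use the Fourier coefficients $\hat b_f(e)$ as coordinates.

The set
$$\mathcal B=\{b\in V:\operatorname{dist}(Q(x)+b(x),W_x)\le\eta\text{ for all }x\}$$
is compact and convex, and it contains $0$. If $|x'-p(y)|<\varepsilon$, it also contains
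$$b^{x',y}(x)=\kappa(x-x')\big(m(y)-Q(x)\big).$$
Indeed, if $|x-x'|<\varepsilon$, then $Q(x)+b^{x',y}(x)$ is a convex combination of $Q(x)$ and $m(y)$, both of which lie in $W_x$. Otherwise $|b^{x',y}(x)|\le\eta$.

Apply Lemma 5 to $\mathcal B$, and put $J_0(x,\omega)=Q(x)+g(\omega)(x)$. Then
$$\operatorname{dist}(J_0(x,\omega),W_x)<2\eta\quad\text{on }K\times\Omega.\tag{7}$$

Choose finitely supported probability measures $\pi_y$ on $B(p(y),\varepsilon)$ with $\int m_E\,d\pi_y=P(y)$. Set
$$\mu^0_y=\int\delta_{x'}\otimes\lambda_{b^{x',y}}\,d\pi_y(x').$$
Since $Q(x')+b^{x',y}(x')=m(y)$, every $(x,\omega)\in\operatorname{supp}\mu_y^0$ satisfies
$$|x-p(y)|<\varepsilon,\qquad|J_0(x,\omega)-m(y)|<\eta.\tag{8}$$

Let $D_0=(E\times\{0\})\cup\pm\operatorname{spec}(J_0-Q)$. We claim that $(\mu^0_y)$ is a $(D_0,F)$-kernel.

For frequencies in $E\times\{0\}$, this follows from $\operatorname{spec}P\subset F$. Now let $(e,k)\in\operatorname{spec}(J_0-Q)$. Then $k\neq0$, and $k$ lies in the spectrum of the $(e,f)$-coordinate of $g$ for some $f\in F$. By assertion 3 of Lemma 5, there is a constant $c$ such that
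$$\begin{aligned}\int\chi_{(e,k)}\,d\mu^0_y&=c\int\chi_e(x')\,\widehat{b^{x',y}_f}(e)\,d\pi_y(x')\\&=c\int_K\overline{\chi_e(z)}\,\kappa(z)\Big[\chi_f(y)-\int Q_f(x'+z)\,d\pi_y(x')\Big]dz .\end{aligned}$$
For each $z$ we have $Q_f(\cdot+z)\in C_E$. So the bracket belongs to $C_F$ as a function of $y$, and hence so does the whole integral. The frequency $-(e,k)$ is handled by conjugation, since $F=-F$. This proves the claim.

**Step 2: introducing a homeomorphism.** Apply Lemma 4 with a small radius and large $N$. Put $J_1=J_0\circ j_N$ and $D_1=j_N^*D_0$. Then $D_1$ contains $E$ and $\operatorname{spec}J_1$, and all elements of $D_1\setminus E$ have norm greater than $R$. By (8) and uniform continuity, we obtain a $(D_1,F)$-kernel $(\mu_y^1)$ such that
$$|x-p(y)|<2\varepsilon,\quad|J_1(x)-m(y)|<2\eta\qquad(x\in\operatorname{supp}\mu_y^1).\tag{9}$$
The union $Y$ of its supports is finite.

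By (7) and (9), Lemma 6 applies to $\Phi,J_1,Y$, with $s=2\varepsilon$ and with $2\eta$ in place of $\eta$. Let $h$ and $r$ be as in its conclusion. Let $a:\mathbb T\to[-r,r]$ be a continuous tent function that carries Haar measure to the uniform distribution. Put
$$\Theta(x,t)=\Phi\big(h(x_1,x_2+a(t))\big).$$
Then $\big|\int\Theta(x,t)\,dt-J_1(x)\big|<4\eta$ for all $x$, and
$$|\Theta(x,t)-m(y)|<6\eta\qquad(x\in\operatorname{supp}\mu_y^1,\ t\in\mathbb T).\tag{10}$$

Approximate $\Theta-\int\Theta\,dt$ within $\eta$ by a trigonometric polynomial whose mean in $t$ is zero, and add $J_1$. This gives a trigonometric polynomial $J_2$ with
$$|J_2-\Theta|<5\eta,\qquad\int J_2(x,t)\,dt=J_1(x).$$
Put
$$D_2=(D_1\times\{0\})\cup\pm\operatorname{spec}J_2\cup\{(0,\pm1)\}.$$
Every element of $D_2\setminus(D_1\times\{0\})$ has nonzero last coordinate. Hence $(\mu_y^1\otimes dt)$ is a $(D_2,F)$-kernel.

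**Step 3: removing the last variable.** For large $N'$, put $j(x)=(x,N'x_1)$ and
$$E'=j^*D_2,\qquad q(x)=p^{-1}\big(h(x_1,x_2+a(N'x_1))\big).$$
The map $q$ is a composition of homeomorphisms, and $\|p\circ q-\mathrm{id}\|\le6\varepsilon+r\le8\varepsilon$. Moreover $m\circ q=\Theta\circ j$. The set $E'$ strictly contains $E$, and all its new elements have norm greater than $R$.

By Lemma 4 and (10), there is an $(E',F)$-kernel $(\mu_y^2)$ with $|m(q(x))-m(y)|<7\eta$ on $\operatorname{supp}\mu^2_y$. By (6),
$$Q'(y):=\int m_{E'}\,d\mu_y^2\in\operatorname{co}_{E'}\big(q^{-1}B(y,\varepsilon')\big),\qquad\operatorname{spec}Q'\subset F .$$

Finally, write $w=J_2\circ j$. Define $J_3$ to have zeroth coordinate $1$ and $f$-coordinate $(w_f+\overline{w_{-f}})/2$ for $f\ne0$. Then $\operatorname{spec}J_3\subset E'$. Also, $J_3(x)-m(q(x))$ lies in $L_F$ and has norm less than $5\eta<\delta$. By Lemma 3,
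$$P'(x):=\Gamma J_3(x)\in\operatorname{co}_F\big(B(q(x),\varepsilon')\big),\qquad\operatorname{spec}P'\subset E'.$$
The polynomials $P'$ and $Q'$ show that $(F,E',q)$ is an $\varepsilon'$-system. ∎

### Proof of Theorem C

Start with $E_0=E_1=\{0,\pm(1,0),\pm(0,1)\}$, $p_0=\mathrm{id}$ and $\varepsilon_0=1$. This is an $\varepsilon_0$-system, with $P=Q=m_{E_0}$.

Given an $\varepsilon_n$-system $(E_n,E_{n+1},p_n)$, choose $0<\varepsilon_{n+1}\le2^{-n-1}$ so small that
$$|x-x'|\le8\varepsilon_{n+1}\quad\Longrightarrow\quad|p_n(x)-p_n(x')|\le2^{-n}.$$
Proposition 7 gives an $\varepsilon_{n+1}$-system $(E_{n+1},E_{n+2},p_{n+1})$ with $E_{n+2}\supsetneq E_n$, $\|p_np_{n+1}-\mathrm{id}\|\le8\varepsilon_n$, and
$$|e|>(n+1)\max\{|k|:k\in E_n\cup E_{n+1}\}\qquad(e\in E_{n+2}\setminus E_n).\tag{11}$$

Comparing both $p_{n+2}$ and $p_n$ with $p_np_{n+1}p_{n+2}$ gives
$$\|p_{n+2}-p_n\|\le8\varepsilon_n+2^{-n}.$$
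So $p_{2n}\to p$ and $p_{2n+1}\to q$ uniformly for some continuous maps $p,q$. Passing to the limit gives $pq=qp=\mathrm{id}$, so $p$ is a homeomorphism.

Put $E=\bigcup_nE_{2n}$ and $F=\bigcup_nE_{2n+1}$. Fix $e\in E$. For large even $n$, the $e$-coordinate of the polynomial $P$ of the $n$-th system belongs to $C_F$. It differs from $\chi_e\circ p_n$ by at most $4\pi|e|\varepsilon_n$. Hence $\chi_e\circ p\in C_F$. The odd stages give $\chi_f\circ q\in C_E$ for $f\in F$ in the same way. Therefore composition with $p$ maps $C_E$ onto $C_F$.

Both sets are infinite. By (11),
$$\max\big(|e|/|f|,\ |f|/|e|\big)\to\infty\quad\text{as }|e|,|f|\to\infty,\quad e\in E,\ f\in F .$$
A bi-Lipschitz bijection $A:E\to F$ would keep $|A(e)|/|e|$ bounded above and away from zero for large $|e|$. So no such bijection exists. ∎

### Proof of Theorem B

Let $d\ge3$, and regard the sets $E,F$ of Theorem C as subsets of $\mathbb Z^2\times\{0\}\subset\mathbb Z^{d-1}$. Put
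$$S=\{0\}\cup(E\times\{1\})\cup\big(\mathbb Z^{d-1}\times\{2,3,\dots\}\big),$$
$$T=\{0\}\cup(F\times\{1\})\cup\big(\mathbb Z^{d-1}\times\{2,3,\dots\}\big).$$
These are positive cones of $\mathbb Z^d$.

Let $z$ be the last coordinate character. Then $C_S$ is the closed span of the constants, $zC_E$, and the spaces $z^nC(\mathbb T^{d-1})$ for $n\ge2$. The same description holds for $C_T$ with $F$ in place of $E$. So composition with $p\times\mathrm{id}$ is a $*$-automorphism of $C(\mathbb T^d)$ that carries $C_S$ onto $C_T$. Its restriction is a completely isometric isomorphism $\mathcal A(S)\to\mathcal A(T)$.

A monoid isomorphism $S\to T$ would extend to an automorphism of $\mathbb Z^d$. For each of the two cones, the last coordinate is the only homomorphism of $\mathbb Z^d$ onto $\mathbb Z$ that is nonnegative on the cone. The automorphism would therefore preserve the last coordinate. At height $1$ it would give an affine automorphism of $\mathbb Z^{d-1}$ carrying $E$ onto $F$. Such a map is bi-Lipschitz, contradicting Theorem C. ∎
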